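# A short proof of Clinch's theorem on globally rigid direction-length frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinch proved that a generic direction-length framework in the plane, whose graph is mixed and has a connected rigidity matroid, is globally rigid if and only if the graph is direction-balanced. We prove this by a direct induction that deletes one vertex. The proof consists of four short lemmas. The only result of rigidity theory that it quotes is the Servatius–Whiteley count for independence.

## 1. Introduction

A *graph* $G=(V;D,L)$ has a set $D$ of *direction edges* and a set $L$ of *length edges*. It has no loops and at most one edge of each type between any two vertices. We write $E=D\cup L$. A graph or nonempty edge set is *mixed* if it contains both types of edge, and *pure* otherwise. A *doubled edge* is a pair of parallel edges.

Let $p:V\to\mathbb R^2$ be *generic*, meaning that its coordinates are algebraically independent over $\mathbb Q$. A map $q:V\to\mathbb R^2$ is *equivalent* to $p$ on $G$ if

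- $\|q(u)-q(w)\|=\|p(u)-p(w)\|$ for all $uw\in L$, and
- $q(u)-q(w)$ is a scalar multiple, possibly zero, of $p(u)-p(w)$ for all $uw\in D$.

The framework $(G,p)$ is *globally rigid* if every equivalent $q$ has the form $\pm p+\tau$ with $\tau\in\mathbb R^2$.

The *rigidity matrix* of $(G,p)$ acts on maps $z:V\to\mathbb R^2$. The row of an edge $uw$ is the linear form

$$(p(u)-p(w))\cdot(z(u)-z(w))\quad\text{or}\quad \det\big(p(u)-p(w),\,z(u)-z(w)\big),$$

for a length or a direction edge respectively. Linear dependence of rows defines the *rigidity matroid*, whose rank function $r$ does not depend on the generic $p$. The graph is *rigid* if $r(E)=2|V|-2$, that is, if the kernel consists of the constant maps. A nonempty edge set $F$ is *M-connected* if any two distinct edges of $F$ lie in a common circuit contained in $F$. The graph is M-connected if $E$ is.

A *2-separation* of $G$ is a pair of subgraphs with union $G$, each on at least three vertices, that share exactly two vertices $a,b$. The graph is *direction-balanced* if both sides of every 2-separation contain a direction edge other than $ab$.

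**Theorem (Clinch [1, Theorem 7.2]).** *Let $G$ be an M-connected mixed graph and let $p$ be any generic realisation. Then $(G,p)$ is globally rigid if and only if $G$ is direction-balanced.*

### Previous work

Jackson and Jordán [4] proved the theorem when $E$ is a circuit. Clinch proved the general case by showing that every direction-balanced M-connected mixed graph can be built from a three-vertex circuit by edge additions, 1-extensions and 2-sums with direction-pure copies of $K_4$. This takes a long analysis of critical sets, admissible nodes and crossing separators. The geometric input, that the operations preserve global rigidity, comes from a separate paper [5]. Clinch, Jackson and Keevash [2] quote the theorem in their characterisation of the graphs all of whose generic realisations are globally rigid. I know of no other proof of it.

For length constraints alone, the analogous theorem of Jackson and Jordán [3] has short proofs by Tanigawa [9] and by Jordán and Villányi [7]. They delete vertices and put a clique on the neighbours, and I borrow this strategy. Their proofs do not transfer directly, for two reasons. They use the fact that one globally rigid generic realisation makes all generic realisations globally rigid, which to my knowledge is open for direction-length frameworks. Also, in the mixed setting the clique replacement can destroy M-connectivity.

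### What is new

The contribution is the proof, which has three steps.

1. Some vertex $v$ leaves $G-v$ rigid (Lemma 1). Any such vertex will do, whatever its degree, so there is no search for an admissible or feasible reduction.
2. Replace $v$ by a clique on its neighbours, using the edge types present at $v$. One rank count shows that the hypotheses survive, apart from direction edges that linear algebra handles (Lemma 2).
3. Every equivalent realisation is an affine image of $p$ on $v$ and its neighbours, and satisfies the constraints of this clique (Lemma 4). This holds for every generic $p$ and replaces the extension theorems of [5].

Lemmas 2 and 4 are the new ingredients. Lemma 1 adapts the ear-decomposition count of [3], also used in [1, 9], and Lemma 3 is from [5]. All four are proved in full. Clinch's recursive construction, which has independent interest, is neither used nor reproved.

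## 2. Preliminaries

For a nonempty edge set $F$, let $V(F)$ be its set of endvertices and $t(F)\in\{1,2\}$ its number of edge types. Put

$$f(F)=2|V(F)|+t(F)-4 .$$

**Theorem (Servatius and Whiteley [8]).** *An edge set is independent if and only if $|F|\le f(F)$ for each of its nonempty subsets $F$.*

The function $f$ is monotone, so $r\le f$. It is submodular on intersecting sets, because $|V(\cdot)|$ and $t$ are. Call a nonempty independent set $A$ *tight* if $|A|=f(A)$. Single edges are tight, and we have two further facts.

**(T1)** If $A,A'$ are intersecting tight subsets of an independent set, then $A\cup A'$ is tight. Indeed,
$$f(A\cup A')\le f(A)+f(A')-f(A\cap A')\le |A|+|A'|-|A\cap A'|=|A\cup A'|.$$

**(T2)** If $C$ is a circuit and $e\in C$, then $C-e$ is tight and has the same vertices and types as $C$. Indeed, $|C|-1\le f(C-e)\le f(C)<|C|$.

We also use standard facts about loopless matroids. The maximal M-connected subsets of an edge set $F$, called its *components*, partition $F$. Their ranks sum to $r(F)$, and each contains every edge of $F$ that it spans. The set $F$ is M-connected if and only if $r(F_1)+r(F_2)>r(F)$ for every partition of $F$ into two nonempty sets.

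We will use direction-balance in the following form. Call a graph *anchored* if every nonempty vertex set $X$ that is incident with no direction edge has at least three neighbours outside $X$. An anchored graph has no isolated vertices.

## 3. Deleting a vertex: combinatorics

**Lemma 1.**

(a) *If $F$ is M-connected, then $r(F)=f(F)$.*

(b) *An M-connected mixed graph $G$ without isolated vertices has a vertex $v$ of degree at least three such that $G-v$ is rigid.*

*Proof.* (a) We may assume $|F|\ge2$. Let $B$ be a base of $F$. Any two edges are independent, so $|B|\geq 2$. Let $A$ be maximal among the tight proper subsets of $B$.

There is an edge $e\in F-B$ whose fundamental circuit $C\subseteq B+e$ meets both $A$ and $B-A$. Otherwise every edge of $F$ would be spanned by $A$ or by $B-A$, contrary to M-connectivity. By (T1) and (T2) the set $A\cup(C-e)$ is tight, so maximality gives

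$$B=A\cup(C-e).\tag{1}$$

Thus $B$ is tight. Applying (T2) to all fundamental circuits shows that $F$ has the same vertices and types as $B$. Hence $r(F)=|B|=f(B)=f(F)$.

(b) Take a mixed circuit $C_0$, an edge $e_0\in C_0$, and a base $B$ of $E$ containing the mixed tight set $C_0-e_0$. By (a), $V(B)=V$ and $|B|=2|V|-2$. We claim that, for some $e\in E-B$, the circuit in $B+e$ has a vertex $v$ whose degree in $B+e$ is at most three.

If $B=C_0-e_0$, this holds with $e=e_0$, since $|C_0|=2|V|-1$. Otherwise choose $A\supseteq C_0-e_0$ in the argument for (a), take $e$ and $C$ as there, and put $Y=V-V(A)$. Both $A$ and $B$ are mixed and tight, so $|B-A|=2|Y|$ and $Y\ne\emptyset$. The edges of $B+e$ incident with $Y$ lie in $(B-A)+e$. So there are at most $2|Y|+1$ of them, and by (1) they all lie in $C$. Those with both ends in $Y$ form a proper subset of $C$, because $C$ meets $A$. They are therefore independent and number at most $2|Y|-2$. Hence the degrees in $B+e$ of the vertices of $Y$ sum to at most $4|Y|-1$, which proves the claim.

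Delete from $B+e$ an edge of its circuit incident with $v$. This gives a base in which $v$ has degree at most two. So $G-v$ has at least $2|V|-4$ independent edges and is rigid. Finally, any edge $e'$ at $v$ lies in a circuit, so
$$2|V|-2=r(E-e')\le (2|V|-4)+\deg_G(v)-1,$$
and $\deg_G(v)\ge3$. ∎

For a vertex $v$ with neighbour set $N$, let $K$ be the edge set that joins every two vertices of $N$ by an edge of each type occurring at $v$. Put

$$G_v=(G-v)\cup K,$$

where edges already present are not duplicated.

**Lemma 2.** *Let $G$ be M-connected, mixed and anchored, and let $v$ be as in Lemma 1(b). Then all length edges of $G_v$ lie in a subgraph $H$ of $G_v$ that is either a doubled edge, or M-connected, mixed and anchored.*

*Proof.* The graph $G_v$ is rigid and has $n=|V|-1\ge 2$ vertices, so it is mixed.

*Step 1: $G_v$ is anchored.* Let $X\ne\emptyset$ be incident with no direction edge of $G_v$. If $X\cap N=\emptyset$, then $X$ has the same incident edges in $G_v$ as in $G$. If $X\cap N\neq\emptyset$, then $K$ has no direction edge. In that case $X+v$ is incident with no direction edge of $G$, and its outside neighbours in $G$ are those of $X$ in $G_v$. Either way, $X$ has at least three outside neighbours in $G_v$.

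*Step 2: every component of $E(G_v)$ meets $K$.* Since $\deg_G(v)\geq3$, the set $K$ is a doubled edge, a pure triangle, or M-connected. Indeed, outside the first two cases, any two adjacent edges of $K$ lie in a circuit within $K$: either a pure $K_4$ or five edges on three vertices. In all three cases $r(K)=f(K)$.

Let $\delta$ be the set of edges of $G$ at $v$. Then
$$r(K\cup\delta)\le f(K\cup\delta)=f(K)+2=r(K)+2.$$
By submodularity, $r(R\cup\delta)\le r(R)+2$ for every $R\supseteq K$. Suppose a component $F$ misses $K$, and put $R=E(G_v)-F$. Then $F\subsetneq E$ and
$$r(F)+r(E-F)\le r(F)+r(R\cup\delta)\le r(F)+r(R)+2=2n=r(E).$$
This contradicts the M-connectivity of $G$.

*Step 3: the count.* Let $F_1,\dots,F_m$ be the components of $E(G_v)$. If $m=1$, take $H=G_v$. Suppose $m\ge2$. By Step 2, no component contains $K$, so $K$ is a doubled edge or a pure triangle. Any two edges of $K$ have the same vertices and types as $K$. By Lemma 1(a), a component containing two of them would therefore span $K$, and hence contain $K$. So each component contains exactly one edge of $K$, and $m=|K|=|N|\in\{2,3\}$.

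Every vertex of $G_v$ lies in at least one of the sets $V(F_i)$, and every vertex of $N$ lies in at least two. Thus $\sum_i|V(F_i)|=n+m+s$ with $s\ge0$. If $\mu$ of the components are mixed, Lemma 1(a) gives
$$2n-2=\sum_i f(F_i)=2(n+m+s)-3m+\mu ,$$
that is, $\mu+2s=m-2\le1$. Hence $\mu=m-2$ and $s=0$. In particular, each vertex of $N$ lies in exactly two of the sets $V(F_i)$, and every other vertex lies in exactly one.

If $m=2$, then $K$ is a doubled edge and the components are the set of length edges and the set of direction edges. The vertices of the length component outside $N$ meet no direction edge and have all their outside neighbours in $N$. By Step 1 there are no such vertices. Take $H=K$.

If $m=3$, then $K$ is a pure triangle $abc$. Let $H$ be the subgraph formed by the unique mixed component, and say it contains the edge $ab$ of $K$. The other two components are pure of the same type as $K$. The set $V(G_v)-V(H)$ contains $c$, meets only edges of these two components, and has no outside neighbours except $a$ and $b$. By Step 1, their type is direction. So $H$ contains all length edges of $G_v$, as well as the direction edge $ab$. A subset of $V(H)$ that meets no direction edge of $H$ avoids $a$ and $b$, so it has the same incident edges in $H$ as in $G_v$. Hence $H$ is anchored. ∎

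## 4. Deleting a vertex: geometry

**Lemma 3.** *Let $G$ be rigid, $p$ generic, and $q$ equivalent to $p$, with $q(u_0)=0$ for some vertex $u_0$. Then the coordinates of $q$ are algebraic over $\mathbb Q(p)$, the points $q(u)$ are distinct, and no three of them are collinear.*

*Proof.* Let $n=|V|$ and let $B$ be a base of $E$. For $e\in B$, let $\gamma_e\in\mathbb Q(p)$ be the squared length or the slope of $e$ in $p$, according to its type. The Jacobian of these $2n-2$ rational functions is the rigidity matrix of $B$, up to nonzero row factors. Its rows are independent, so the functions satisfy no polynomial relation. As $p$ is generic, the numbers $\gamma_e$ are algebraically independent over $\mathbb Q$.

Suppose $q$ takes $s$ distinct values. One of them is $0$, so $\mathbb Q(q)$ is generated by $2s-2$ numbers. Let $Z$ be the set of edges $uw\in B$ with $q(u)=q(w)$. For $e\in B-Z$ we have $\gamma_e\in\mathbb Q(q)$. Hence $|B-Z|\le 2s-2$, that is, $|Z|\ge2(n-s)$.

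On the other hand, $Z$ is an independent set of direction edges. So a fibre of $q$ with $j\ge2$ vertices contains at most $2j-3<2(j-1)$ edges of $Z$. If $s<n$, summing over the fibres gives $|Z|<2(n-s)$, a contradiction.

Thus $s=n$, $Z=\emptyset$, and the $\gamma_e$ form a transcendence basis of $\mathbb Q(q)$. The $2n-2$ coordinates of the points $q(u)$, $u\ne u_0$, are therefore algebraic over $\mathbb Q(p)$ and algebraically independent over $\mathbb Q$. The latter property excludes collinear triples. ∎

**Lemma 4.** *Let $p$ be generic and let $q$ be equivalent to $p$ on $G$. Let $v$ be a vertex of degree at least three, with neighbour set $N$, such that $G-v$ is rigid. Then there is an affine map $\varphi$ of $\mathbb R^2$ with $q=\varphi\circ p$ on $N+v$, such that*

- *if $v$ meets a length edge, then $\varphi$ is an isometry;*
- *if $v$ meets a direction edge, then the linear part of $\varphi$ is a scalar.*

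*In particular, the restrictions of $q$ and $p$ to $V-v$ are equivalent on $G_v$.*

*Proof.* Choose $u_0\in N$, joined to $v$ by a direction edge if possible. Write
$$a_u=p(u)-p(u_0),\qquad b_u=q(u)-q(u_0),\qquad x=a_v,\qquad y=b_v .$$
Let $k\subset\mathbb R$ be the field generated by the coordinates of all $a_u$ and $b_u$ with $u\ne v$. By Lemma 3 applied to $G-v$, these points $b_u$ are distinct, no three of them are collinear, and $k$ is algebraic over a subfield of $\mathbb Q(p|_{V-v})$, namely the one generated by the coordinates of these $a_u$ (which contains the $\gamma_e$). So the coordinates $x_1,x_2$ of $x$ are algebraically independent over $k$, and we may treat them as indeterminates.

According to its type, an edge $vu$ gives one of the equations
$$\|y-b_u\|^2=\|x-a_u\|^2,\tag{$L_u$}$$
$$\det(y-b_u,\;x-a_u)=0.\tag{$D_u$}$$
For two length edges $vu$ and $vw$, subtraction gives
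$$(b_u-b_w)\cdot y=(a_u-a_w)\cdot x+c,\qquad c\in k.\tag{2}$$

We first show that $y=\psi(x)$ for an affine map $\psi$ with coefficients in $k$. If $v$ meets only length edges, then three of them give two equations (2) with linearly independent left sides, and we solve for $y$.

Otherwise $vu_0$ is a direction edge, so $y=\lambda x$ for some $\lambda\in\mathbb R$. It suffices to show $\lambda\in k$. Any further direction edge $vu$ gives
$$\lambda\det(a_u,x)=\det(b_u,\;x-a_u).\tag{3}$$
There is either a further direction edge or a pair of length edges at $v$. So (3) or (2) gives $\lambda=g/h$, where $g,h\in k[x_1,x_2]$, $\deg g\le1$, and $h$ is a nonzero linear form. We claim that $h$ divides $g$.

- If there is a length edge $vu$, multiplying $(L_u)$ by $h^2$ shows that $h$ divides $g^2(x_1^2+x_2^2)$. Since $x_1^2+x_2^2$ has no real linear factor, $h$ divides $g$.
- If there is none, two equations (3) give $g/h=g'/h'$ with $h=\det(a_u,x)$ and $h'=\det(a_w,x)$. These forms are not proportional, as $p$ is generic. So $gh'=g'h$ shows that $h$ divides $g$.

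Hence $\lambda\in k$, and we take $\psi(x)=\lambda x$.

With $y=\psi(x)$, the equations of all the edges at $v$ become polynomial identities in $x$. Setting $x=a_u$ in $(L_u)$ gives $\psi(a_u)=b_u$, and $(L_u)$ then says that $\psi$ is an isometry. The identity $(D_u)$ reads $\det(\lambda a_u-b_u,\;x-a_u)=0$, which again gives $\psi(a_u)=b_u$. So $\varphi(\xi)=q(u_0)+\psi(\xi-p(u_0))$ has the required properties. ∎

## 5. Proof of the theorem

**Necessity.** This is the usual reflection argument [4]. Suppose one side of a 2-separation on $\{a,b\}$ has no direction edge other than possibly $ab$. Reflect that side in the line through $p(a)$ and $p(b)$. The result $q$ is equivalent to $p$, and $q\ne p$ because no three points of $p$ are collinear. Since $q$ agrees with $p$ at both $a$ and $b$, it is not of the form $\pm p+\tau$.

**Sufficiency.** Let $G$ be M-connected, mixed and direction-balanced. We first check that $G$ is anchored. It has a mixed circuit, which by (T2) contains two direction edges. So $|V(D)|\ge3$. Suppose a nonempty set $X\subseteq V-V(D)$ has at most two outside neighbours. Choose a two-element set $S\subseteq V-X$ containing them. Then $G[X\cup S]$ and $G-X$ form a 2-separation that violates direction-balance.

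We now prove, by induction on $|V|$, that every generic realisation $p$ of an M-connected, mixed, anchored graph $G$ is globally rigid. Let $q$ be equivalent to $p$. Take $v$ from Lemma 1 and $H\subseteq G_v$ from Lemma 2. By Lemma 4, $q$ is equivalent to $p$ on $G_v$, and hence on $H$. Therefore $q=\pm p+\tau$ on $V(H)$. This is immediate if $H$ is a doubled edge, which also starts the induction, and otherwise it is the induction hypothesis. Applying a translation and possibly a half-turn to $q$, we may assume that $q=p$ on $V(H)$.

Consider $z=q-p$ on $V-v$. It vanishes at both ends of every length edge of $G_v$. For every direction edge $uw$ of $G_v$, the vector $z(u)-z(w)$ is a multiple of $p(u)-p(w)$. So $z$ lies in the kernel of the rigidity matrix of $(G_v,p)$. Since $G_v$ is rigid, $z$ is constant, and hence zero.

Finally, apply Lemma 4 to this $q$. The affine map $\varphi$ fixes every point of $p(N)$. If $|N|\ge3$, it fixes three non-collinear points. If $|N|=2$, then $v$ meets a direction edge, so $\varphi$ has scalar linear part and fixes two distinct points. In both cases $\varphi$ is the identity. Thus $q(v)=p(v)$, and $q=p$. ∎
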